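\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\ba}{{\bf a}}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\udimb}{\overline{dim}_B}

\begin{document}

\title[Random affine code tree fractals]
{Random affine code tree fractals: a short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Wu and Wu showed that the zero of the pressure
gives the Hausdorff, packing and box counting dimensions of a typical random
affine code tree fractal. We give a short proof under the same hypotheses.
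When the pressure is positive, a telescoping sum produces a vertex whose
partition sum dominates those of all its descendants at infinitely many levels.
Normalising the partition sums of this vertex gives the measure needed for the
lower bound.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The dimension of a self-affine set with generic translations is determined by
the pressure of the singular value function. Falconer \cite{Fa} proved this for
linear parts of norm less than $1/3$, and Solomyak \cite{So} raised the bound
to $1/2$.

In a code tree fractal, the iterated function system may change from one vertex
of the construction to another. For an individual code tree, the dimension can
be smaller than the zero of the pressure for every choice of translations
\cite[Section 3]{JJKKSS}. J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki,
Koivusalo, Stenflo and Suomala \cite{JJKKSS} therefore considered random code
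trees with necks, a model which includes the $V$-variable fractals of
\cite{BHS}. They obtained the dimension formula in the plane under extra
hypotheses. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Li and Stenflo \cite{JJLS} treated
all dimensions, assuming a probabilistic Falconer--Sloan condition. The general
case was settled by J\"arvenp\"a\"a, J\"arvenp\"a\"a, Wu and Wu
\cite[Theorem 3.5]{JJWW}, and it is their theorem that we reprove here
(Theorem~\ref{main theorem}).

The difficulty is to find, for $s$ below the zero of the pressure, a measure
which gives each cylinder a mass bounded by a constant times its singular value
function $\Phi^s$. The proof in \cite{JJWW} passes through two net measures.
It shows that the critical exponent of the first is almost surely constant and,
by a Frostman type lemma, equal to that of the second. It then makes efficient
covers uniform by Egorov's theorem, decomposes the tree into good and bad
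subtrees, and estimates the partition sums by induction over the decomposition.

We replace all these steps by Lemmas~\ref{existence} and~\ref{measure}. The idea
is to consider the largest partition sum over all starting vertices. Removing
the levels before the first neck does not change this maximum unless it is
attained on those levels. Positive pressure forces that to happen infinitely
often, and a vertex where it happens yields the measure at once. The neck and
non-neck levels are handled together, and no net measure is needed.

Several ingredients have well-known precedents. Comparing a running maximum with
its shift and integrating is the device in Garsia's proof of the maximal ergodic
theorem \cite{Ga}; see \cite{De} for the subadditive setting.
Lemma~\ref{existence} is a relative, for trees, of the lemma of Karlsson and
Margulis on good times of subadditive cocycles \cite[Proposition 4.2]{KM}, which
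was refined in \cite{GK}. Their lemma would imply ours if only vertices on neck
levels were compared. Measures obtained from normalised sums of $\Phi^s$ appear,
for example, in \cite{Ka}. We use none of these results. The final covering and
energy estimates follow \cite{Fa,JJKKSS} and are written out in full.

Section~\ref{notation} describes the model and states the two results quoted
from \cite{JJKKSS}: the existence of the pressure, which is needed to formulate
the theorem, and a transversality estimate valid for every code tree. The proof
in \cite{JJWW} also rests on both. Section~\ref{main} contains our proof.

\section{Notation and preliminaries}\label{notation}

The setting is that of \cite{JJWW}. For each $\lambda$ in an index space
$\Lambda$, we are given affine maps $f_i^\lambda=T_i^\lambda+a_i^\lambda$ of
$\R^d$, where $i=1,\dots,M_\lambda$. There are constants $M$,
$\underline\sigma$ and $\overline\sigma$ such that
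\[
1\le M_\lambda\le M\quad\text{and}\quad
0<\underline\sigma\le\sigma_d(T_i^\lambda)\le\sigma_1(T_i^\lambda)
\le\overline\sigma<1,
\]
where $\sigma_1(T)\ge\dots\ge\sigma_d(T)$ denote the singular values of $T$. The
pairs $(\lambda,i)$ are divided into finitely many classes, $\mathcal A$ in
number, with $(\lambda,i)$ and $(\lambda,j)$ in different classes when $i\ne j$.
The vector $a_i^\lambda$ depends only on the class of $(\lambda,i)$. Thus the
translations form a parameter $\ba\in\R^{d\mathcal A}$.

A \emph{code tree} $\omega$ is a tree $\Sigma_*^\omega$ of finite words, rooted
at the empty word $\emptyset$, in which each vertex $u$ has a label
$\omega(u)\in\Lambda$ and the children $u1,\dots,uM_{\omega(u)}$. The length
$|u|$ is the \emph{level} of $u$, and $u\preceq v$ means that $u$ is a prefix of
$v$. The letters $u,v,w$ always stand for vertices. The infinite paths form a
compact space $\Sigma^\omega$, in which the cylinder $[u]$ of paths through $u$
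is non-empty, open and closed. For $u=i_1\cdots i_k$, put
\[
f_u=f_{i_1}^{\omega(\emptyset)}\circ f_{i_2}^{\omega(i_1)}\circ\dots\circ
f_{i_k}^{\omega(i_1\cdots i_{k-1})},
\]
and let $T_u$ be its linear part, with $T_\emptyset$ the identity. The
\emph{code tree fractal} is
\[
A_\ba^\omega=Z_\ba(\Sigma^\omega),\quad\text{where }
Z_\ba(i_1i_2\cdots)=\lim_{k\to\infty}f_{i_1\cdots i_k}(0).
\]

A level is a \emph{neck} if the labelled subtrees rooted on it all coincide. An
element $\omega\in\Omega$ is a code tree together with a sequence of necks
$1\le N_1<N_2<\cdots$, and we set $N_0=0$. The \emph{shift} $\Xi\omega$ is the
common subtree rooted on level $N_1$, with the necks
$N_n(\Xi\omega)=N_{n+1}(\omega)-N_1(\omega)$. The topology of $\Omega$ is
generated by the sets obtained by prescribing, for some $n$, the numbers
$N_1,\dots,N_n$ and the labels on the levels less than $N_n$. In particular,
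$\Xi$ is continuous, and so is every function determined by these data for a
fixed $n$. Throughout, $P$ is an ergodic $\Xi$-invariant Borel probability
measure on $\Omega$ with $\int N_1\,dP<\infty$.

For $s>0$, the \emph{singular value function} of an invertible matrix $T$ is
\[
\Phi^s(T)=\sigma_1(T)\cdots\sigma_{m-1}(T)\,\sigma_m(T)^{s-m+1},
\quad\text{where }m=\min\{\lceil s\rceil,d\},
\]
and $\Phi^0=1$. Our arguments involve only $s\le d$. For $0\le t\le s\le d$,
\begin{equation}\label{phi}
\Phi^s(TU)\le\Phi^s(T)\Phi^s(U)\quad\text{and}\quad
\Phi^s(T)\le\|T\|^{s-t}\Phi^t(T).
\end{equation}
The first inequality is \cite[Lemma 2.1]{Fa}, and the second is clear from the
definition. Write
\[
S^\omega(k,s)=\sum_{|w|=k}\Phi^s(T_w).
\]
Kingman's and Birkhoff's ergodic theorems give the existence of the
\emph{pressure} $p$.

\begin{theorem}[{\cite[Theorem 4.3]{JJKKSS}}]\label{pexists}
There is a strictly decreasing function $p$ on $[0,\infty)$, with a unique zero
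$s_0$, such that for $P$-almost all $\omega$,
\[
\lim_{k\to\infty}\frac1k\log S^\omega(k,s)=p(s)\quad\text{for all }s\ge0.
\]
\end{theorem}

We also need the transversality estimate of Falconer and Solomyak, in its form
for code trees. It involves neither necks nor randomness.

\begin{lemma}[{\cite[Lemma 3.1]{JJKKSS}}]\label{transversality}
Let $\overline\sigma<1/2$ and $\rho>0$, and let $t\in(0,d)$ be a non-integer.
There is $C<\infty$ such that, for every code tree $\omega$ and all distinct
$\bi,\bj\in\Sigma^\omega$ with longest common prefix $v$,
\[
\int_{|\ba|\le\rho}\frac{d\mathcal L^{d\mathcal A}(\ba)}
{|Z_\ba(\bi)-Z_\ba(\bj)|^t}\le\frac C{\Phi^t(T_v)}.
\]
\end{lemma}

\section{Results}\label{main}

Fix $0\le s\le d$. For $u\preceq v$, let $\varphi(u,v)=\Phi^s(T_u^{-1}T_v)$. The
matrix $T_u^{-1}T_v$ is the product of the linear parts along the path from $u$
to $v$, so $\varphi(u,v)\le1$. The \emph{partition sum} of $u$ at a level
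$k\ge|u|$ is
\[
S_k^\omega(u)=\sum_{w\succeq u,\ |w|=k}\varphi(u,w).
\]
Thus $S_k^\omega(\emptyset)=S^\omega(k,s)$, and $S_k^\omega(u)=1$ if $|u|=k$. By
submultiplicativity,
\begin{equation}\label{sub}
\sum_{w\succeq v,\ |w|=k}\varphi(u,w)\le\varphi(u,v)\,S_k^\omega(v)
\quad\text{whenever }u\preceq v\text{ and }|v|\le k.
\end{equation}
We call $u$ \emph{$s$-dominant} if there are infinitely many $k\ge|u|$ for which
\begin{equation}\label{dominant}
S_k^\omega(v)\le S_k^\omega(u)\quad\text{for all }v\succeq u\text{ with }|v|\le k.
\end{equation}

\begin{lemma}\label{existence}
If $p(s)>0$, then $P$-almost every $\omega$ has an $s$-dominant vertex.
\end{lemma}

\begin{proof}
Let $E$ be the set of $\omega$ having such a vertex. It is a Borel set, since
for given $u$ and $k$ the condition \eqref{dominant} involves only finitely many
levels. Dominance depends only on the subtree rooted at the vertex, so
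$\Xi^{-1}E\subset E$. By ergodicity, it is enough to rule out $P(E)=0$.

For $n\ge0$, define
\[
G_n(\omega)=\max_{|u|\le N_n}S_{N_n}^\omega(u).
\]
Then $G_0=1$ and $G_n\ge1$. Let $n\ge1$. Every subtree rooted on level $N_1$ is
a copy of $\Xi\omega$, and therefore
\begin{equation}\label{neck}
\max_{N_1\le|u|\le N_n}S_{N_n}^\omega(u)=G_{n-1}(\Xi\omega).
\end{equation}
If $|u|<N_1$, we sum \eqref{sub} over the at most $M^{N_1}$ vertices
$v\succeq u$ on level $N_1$ and obtain
$S_{N_n}^\omega(u)\le M^{N_1}G_{n-1}(\Xi\omega)$. Hence the function
\[
D_n=\log G_n-\log G_{n-1}\circ\Xi\quad\text{satisfies}\quad
0\le D_n\le N_1\log M.
\]

If $D_n(\omega)>0$, then by \eqref{neck} the maximum $G_n(\omega)$ is attained
at one of the finitely many vertices with $|u|<N_1$. If this happens for
infinitely many $n$, a single vertex attains the maximum infinitely often, and
that vertex is $s$-dominant. So for $\omega\notin E$ we have $D_n(\omega)=0$ for
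all large $n$.

Suppose that $P(E)=0$. Then $\int D_n\,dP\to0$ by dominated convergence. Since
$P$ is invariant, these integrals telescope:
\[
\frac1n\int\log G_n\,dP=\frac1n\sum_{j=1}^n\int D_j\,dP\longrightarrow0.
\]
On the other hand, $G_n(\omega)\ge S^\omega(N_n,s)$ and $N_n\ge n$, so
$\liminf_n\frac1n\log G_n\ge p(s)>0$ almost surely. As $\log G_n\ge0$, this
contradicts Fatou's lemma.
\end{proof}

The next step is deterministic.

\begin{lemma}\label{measure}
If $\omega$ has an $s$-dominant vertex, there are a Borel probability measure
$\mu$ on $\Sigma^\omega$ and a constant $c$ such that $\mu[v]\le c\,\Phi^s(T_v)$
for every vertex $v$.
\end{lemma}

\begin{proof}
Let $u$ be $s$-dominant. For each $k$ satisfying \eqref{dominant}, define a
probability measure $\mu_k$ on $[u]$ by placing the mass
$\varphi(u,w)/S_k^\omega(u)$ at one point of each cylinder $[w]$ with
$w\succeq u$ and $|w|=k$. If $v\succeq u$ and $|v|\le k$, then \eqref{sub},
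\eqref{dominant} and \eqref{phi} give
\[
\mu_k[v]\le\varphi(u,v)\frac{S_k^\omega(v)}{S_k^\omega(u)}\le\varphi(u,v)
\le\Phi^s(T_u^{-1})\,\Phi^s(T_v).
\]
Let $\mu$ be a weak limit of a subsequence of these measures. Cylinders are open
and closed, so $\mu$ satisfies the same bound for all $v\succeq u$. Any other
cylinder of positive measure belongs to one of the finitely many ancestors of
$u$, and these are accounted for by enlarging the constant.
\end{proof}

It remains to run the standard covering and energy estimates. The Hausdorff,
packing and box counting dimensions are written $\dimH$, $\dimp$ and $\dimb$.

\begin{theorem}[{\cite[Theorem 3.5]{JJWW}}]\label{main theorem}
Let $\overline\sigma<1/2$, and let $P$ be an ergodic $\Xi$-invariant Borel
probability measure on $\Omega$ with $\int N_1\,dP<\infty$. For $P$-almost every
$\omega$, the equalities
\[
\dimH A_\ba^\omega=\dimp A_\ba^\omega=\dimb A_\ba^\omega=\min\{s_0,d\}
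\]
hold for $\mathcal L^{d\mathcal A}$-almost every $\ba\in\R^{d\mathcal A}$.
\end{theorem}

\begin{proof}
Fix $\omega$ for which the conclusion of Theorem~\ref{pexists} holds and which
has an $s$-dominant vertex for every rational $s$ with $0<s<\min\{s_0,d\}$. By
Lemma~\ref{existence}, almost every $\omega$ has these properties. The packing
and lower box counting dimensions lie between $\dimH$ and the upper box counting
dimension $\udimb$, so two estimates suffice.

\emph{Lower bound.} We may assume that $s_0>0$. Take rationals
$0<t<s<\min\{s_0,d\}$, with $t$ not an integer, and let $\mu$ be the measure
given by Lemma~\ref{measure} for $s$. By \eqref{phi},
\[
\mu[v]\le c\,\overline\sigma^{(s-t)|v|}\,\Phi^t(T_v).
\]
In particular $\mu$ has no atoms, so $\mu\times\mu$ gives no mass to the
diagonal. Group the remaining pairs $(\bi,\bj)$ by their longest common prefix
$v$. Tonelli's theorem and Lemma~\ref{transversality} give, for every $\rho>0$,
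\[
\int_{|\ba|\le\rho}\iint
\frac{d\mu(\bi)\,d\mu(\bj)}{|Z_\ba(\bi)-Z_\ba(\bj)|^t}\,
d\mathcal L^{d\mathcal A}(\ba)
\le C\sum_v\frac{\mu[v]^2}{\Phi^t(T_v)}
\le Cc\sum_{k=0}^\infty\overline\sigma^{(s-t)k}<\infty,
\]
where we used $\sum_{|v|=k}\mu[v]=1$. For almost every $\ba$, the image of $\mu$
under $Z_\ba$ is thus a probability measure on $A_\ba^\omega$ with finite
$t$-energy, whence $\dimH A_\ba^\omega\ge t$ \cite[Theorem 4.13]{FaBook}.
Letting $t$ increase to $\min\{s_0,d\}$ along a sequence, we get
$\dimH A_\ba^\omega\ge\min\{s_0,d\}$ for almost every $\ba$.

\emph{Upper bound.} We may assume that $s_0<d$. Let $s_0<s\le d$ and
$m=\lceil s\rceil$. Since $p(s)<0$,
\[
K:=\sum_v\Phi^s(T_v)=\sum_{k=0}^\infty S^\omega(k,s)<\infty.
\]
Fix any $\ba$, and choose a closed ball $B=B(0,R)$ which every $f_i^\lambda$
maps into itself. Then $Z_\ba([v])\subset f_v(B)$, and $f_v(B)$ lies in a
rectangular box with sides $2R\sigma_j(T_v)$, $j=1,\dots,d$. This box can be
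covered by at most
\[
(2R+1)^d\prod_{j<m}\frac{\sigma_j(T_v)}{\sigma_m(T_v)}
=(2R+1)^d\,\Phi^s(T_v)\,\sigma_m(T_v)^{-s}
\]
cubes of side $\sigma_m(T_v)$. Given $0<r<1$, stop each path at its first vertex
$v$ with $\sigma_m(T_v)\le r$. The cylinders of these vertices cover
$\Sigma^\omega$. Each of them satisfies $\sigma_m(T_v)>\underline\sigma r$,
because $\sigma_m(TU)\ge\sigma_m(T)\sigma_d(U)$. Hence $A_\ba^\omega$ is covered
by at most $(2R+1)^dK(\underline\sigma r)^{-s}$ cubes of side $r$. It follows
that $\udimb A_\ba^\omega\le s$, and we let $s$ decrease to $s_0$.
\end{proof}

\begin{remark}
The two lemmas hold for any $\overline\sigma<1$, and they also identify the
affinity dimension $\alpha^\omega$ of \cite{JJWW}. This is the critical exponent
of the net measure on $\Sigma^\omega$ in which $[v]$ has weight $\Phi^s(T_v)$.
If $s\le d$ and $p(s)>0$, then almost surely every cover by cylinders has total
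weight at least $1/c$, so $\alpha^\omega\ge s$. If $p(s)<0$, the covers by whole
levels give $\alpha^\omega\le s$. Thus
$\min\{\alpha^\omega,d\}=\min\{s_0,d\}$ almost surely. If for $s>d$ one uses the
submultiplicative definition $\Phi^s(T)=|\det T|^{s/d}$ of \cite{Fa}, the proofs
of the lemmas apply verbatim to every $s$ and give $\alpha^\omega=s_0$.
\end{remark}

\end{document}
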